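# One passive record determines a one-dimensional wave equation and the unknown noise that drives it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blåsten, Helin, Kujanpää, Oksanen and Railo proved that a recorded white noise input and its response almost surely distinguish two given smooth, eventually uniform pipes. We show that the input need not be recorded. The response alone determines both the cross-section $A$ and the realization of the input, outside one null set that does not depend on $A$. We assume only that $A$ and $1/A$ are locally integrable. The noise may be non-Gaussian. Its spectrum may also be unknown, provided that $A$ is known on $(0,a)$ and the correlation time is less than $2a$; this threshold is sharp. Beyond it, we prove uniqueness for eventually uniform pipes under a generic condition. We also prove a passive uniqueness theorem for all compact connected Riemannian manifolds with boundary.

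## 1. Introduction

A *profile* is a measurable function $A:(0,\infty)\to(0,\infty)$ such that $A$ and $1/A$ are integrable on every interval $(0,x)$. Profiles that agree almost everywhere are identified. Let $\mathcal S'_+$ be the space of real tempered distributions supported in $[0,\infty)$. For $f\in\mathcal S'_+$ consider

$$A\,\partial_t^2u=\partial_x(A\,\partial_xu)\quad(x>0),\qquad A\,\partial_xu|_{x=0}=f,\qquad u=0\ \text{ for } t<0. \tag{1}$$

The *record* is $\Lambda_Af=u|_{x=0}$. Section 2 shows that it is well defined. Replacing $(A,f)$ by $(cA,cf)$, with $c>0$, does not change the record.

Following [1], a profile is *admissible* if it is smooth, equals $1$ near $0$, and is constant for large $x$. A *cut-off* is a smooth function $\chi$ supported in $(0,\infty)$ and equal to $1$ for large $t$.

### 1.1 Previous results

**Recorded source.** Sondhi and Gopinath [2] recovered $A$ from the impulse response. The main theorem of [1] concerns Gaussian white noise $\omega$. It states that, for each pair of admissible profiles $A_1\ne A_2$, almost surely $\Lambda_{A_1}(\chi\omega)\ne\Lambda_{A_2}(\chi\omega)$. The same realization appears on both sides, so the source must be recorded. As noted in [1], the method of Romanov and Hasanov [3] handles general recorded sources. Problem (P) of [1] asks whether the pipe can be recovered with little or no information about the source.

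**Unknown source.** Feizmohammadi [4] recovers a $C^2$ wave speed, constant outside a known interval, together with compactly supported initial data. He does not consider persistent sources.

**Spectral data.** Recovering a finite layered medium or duct from an autocorrelation or amplitude spectrum, for a known input spectrum, is a classical idea; see Claerbout [5] and Aktosun [6]. Separating a short wavelet from late echoes is the idea of predictive deconvolution [7]. We use both ideas.

**Higher dimensions.** Helin, Lassas and Oksanen [8] recover the scattering relation using recorded boundary white noise. With Saksala [9], they recover a metric on $\mathbb R^n$, $n\ge3$, using unrecorded interior white noise. That metric must be non-trapping and Euclidean outside a compact set.

### 1.2 New results

Write $\mathbb H=\{\operatorname{Re}s>0\}$ and $\hat f(s)=\int e^{-st}f(t)\,dt$. For $F$ meromorphic in $\mathbb H$, define the periodogram
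$$I^F_\varepsilon(\xi)=2\varepsilon\,|F(\varepsilon+i\xi)|^2.$$
A *weight* is a Borel function $w:\mathbb R\to[0,\infty)$ that vanishes outside a bounded set.

**Definition.** The function $F$ has *clipped spectrum* $S:\mathbb R\to[0,\infty)$ if, for every weight $w$,
$$\lim_{L\to\infty}\ \limsup_{\varepsilon\to0}\int\min\big(wI_\varepsilon^F,\,L\big)\,d\xi=\int wS\,d\xi. \tag{2}$$
Both sides may be infinite. The clipped spectrum of $f\in\mathcal S'_+$ is that of $\hat f$.

This is a property of one signal, and it determines $S$ almost everywhere. We say that $S$ has *correlation time at most* $\tau$ if $S(\xi)=\hat R(i\xi)$ for a nonzero distribution $R$ supported in $[-\tau,\tau]$.

Section 2 defines the impedance $Z_A$. If $A$ is eventually constant, $Z_A$ extends meromorphically to $\mathbb C$. Its poles are the *resonances* of $A$.

**Theorem A (passive uniqueness).** *Let $A_1,A_2$ be profiles, and let $f_1,f_2\in\mathcal S'_+$ have clipped spectra $S_1,S_2$. Suppose that*
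$$\Lambda_{A_1}f_1=\Lambda_{A_2}f_2\quad\text{on some half-line }(T,\infty).$$

*(a) If $S_1>0$ a.e. and $S_2=c^2S_1$ for a constant $c>0$, then $A_2=cA_1$.*

*(b) If $A_1=A_2$ on $(0,a)$, and $S_1,S_2$ have correlation time at most $\tau<2a$, then $A_2=A_1$.*

*(c) Suppose that $A_1,A_2$ are eventually constant. Suppose also that $S_j(\xi)=H_j(i\xi)$ on a common nonempty open interval, where $H_j$ is entire and does not vanish at any resonance of $A_j$. Then $A_2=cA_1$ for some $c>0$.*

*In each case, if the records agree on all of $\mathbb R$, then also $f_2=cf_1$, where $c=1$ in (b).*

For admissible profiles, necessarily $c=1$. In (b) and (c), the two spectra are unknown and are not assumed equal.

The non-vanishing condition in (c) is generic in the following sense. Adding a white component replaces $H_j$ by $H_j+\sigma^2$, and the condition then holds for all but countably many $\sigma$. Part (c) covers arbitrarily long finite correlation times, and also sources that are white only on a frequency band.

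A *regular noise* is a real, centred, strictly stationary random tempered distribution $\omega$ with two properties.

1. It has a spectral density: there is an even function $S\ge0$ such that, for real Schwartz functions $\phi$,
$$\mathbb E\langle\omega,\phi\rangle^2=\frac1{2\pi}\int|\hat\phi(i\xi)|^2S(\xi)\,d\xi<\infty.$$
2. Its remote past $\bigcap_t\mathcal F_t$ is trivial. Here $\mathcal F_t$ is generated by the variables $\langle\omega,\phi\rangle$ with $\operatorname{supp}\phi\subset(-\infty,t]$.

Gaussian white noise is regular, with $S=1$. Property 2 holds for every noise with a finite range of dependence, and for every causal function of such a noise.

**Theorem B (noise has a clipped spectrum).** *Let $\omega$ be a regular noise with spectral density $S$. With probability one, every $f\in\mathcal S'_+$ that equals $\omega$ for large $t$ has clipped spectrum $S$.*

No profile appears in Theorem B. Combining it with Theorem A(a) gives the following.

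**Corollary.** *There is a set $U$ of full Gaussian white noise measure with this property. For all profiles $A_1,A_2$, all $\omega_1,\omega_2\in U$ and all cut-offs $\chi_1,\chi_2$,*
$$\Lambda_{A_1}(\chi_1\omega_1)=\Lambda_{A_2}(\chi_2\omega_2)\iff A_1=A_2\ \text{ and }\ \chi_1\omega_1=\chi_2\omega_2.$$

The main theorem of [1] is the special case with admissible profiles, $\omega_1=\omega_2$ and $\chi_1=\chi_2$. Theorems A and B answer Problem (P) for the noise sources they describe. The next result shows the limits of such an answer.

**Theorem C (sharpness).** *Part (b) fails for every $\tau>2a$, even for admissible profiles and Gaussian regular noises. For general profiles it also fails at $\tau=2a$. The non-vanishing condition in (c) cannot be omitted. In none of (a)–(c) can the half-line be replaced by a bounded interval.*

**Theorem D (higher dimensions).** *Let $\Sigma$ be a closed Riemannian manifold of positive dimension. There is a set $U$ of full measure for Gaussian white noise on $\Sigma\times\mathbb R$ with this property. Let $M_1,M_2$ be any smooth compact connected Riemannian manifolds with boundary $\Sigma$. Let $W_1,W_2\in U$, let $\chi_1,\chi_2$ be cut-offs, and let*
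$$(\partial_t^2-\Delta_{M_j})u_j=0,\qquad \partial_\nu u_j|_\Sigma=\chi_jW_j,\qquad u_j=0\ \text{ for }t<0.$$
*If $u_1=u_2$ on $\Sigma\times(T,\infty)$ for some $T$, then $M_1$ and $M_2$ are isometric.*

To my knowledge, the corollary and Theorems A, C and D are new.

The proof in [1] uses exponential decay of local energy. A general profile can trap waves, and time-averaged correlations can then diverge. Clipping in (2) discards the power that concentrates on small sets of frequencies, and what remains still determines $A$.

The proof of Theorem B uses martingale approximation of Fourier transforms, an idea from Peligrad and Wu [10]. A different pathwise formula for spectral densities is the law of the iterated logarithm in [11].

## 2. The direct problem and the impedance

We use the standard description of Laplace transforms of tempered distributions supported in $[0,\infty)$, with scalar or Hilbert space values. They are exactly the holomorphic functions on $\mathbb H$ that satisfy, for some $C$ and $n$,
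$$\|F(s)\|\le C(1+|s|)^n\big(1+(\operatorname{Re}s)^{-n}\big). \tag{3}$$

Let $\mathcal V$ be the Hilbert space of locally absolutely continuous functions on $[0,\infty)$ with $\int A(|v|^2+|v'|^2)\,dx<\infty$. Point evaluations are continuous on $\mathcal V$, because
$$|v(x)-v(0)|^2\le\int_0^xA^{-1}\int_0^xA|v'|^2.$$
A solution of (1) is a $\mathcal V$-valued tempered distribution $u$, supported in $t\ge0$, such that
$$\partial_t^2\int Au\bar v\,dx+\int A\,\partial_xu\,\bar v'\,dx=-f\,\overline{v(0)}\qquad(v\in\mathcal V).$$

For $s\in\mathbb H$, define $P=P(\cdot,s)\in\mathcal V$ by
$$s\int AP\bar v\,dx+s^{-1}\int AP'\bar v'\,dx=\overline{v(0)}\qquad(v\in\mathcal V). \tag{4}$$
The form on the left is coercive with constant $\operatorname{Re}s/(1+|s|^2)$. By the Lax–Milgram theorem, $P$ exists, is unique, is holomorphic in $s$, and satisfies (3). Taking Laplace transforms shows that (1) has exactly one solution, given by $\hat u=-\hat fP/s$.

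The *impedance* is $Z_A(s)=P(0,s)$. Thus
$$\widehat{\Lambda_Af}(s)=-\frac{Z_A(s)}s\,\hat f(s),\qquad Z_{cA}=\frac{Z_A}c. \tag{5}$$

For admissible $A$, this is the Neumann-to-Dirichlet map of [1]. Indeed, both constructions give the classical solution for $f\in C_c^\infty(0,\infty)$, and both maps are sequentially continuous on distributions supported in $(0,\infty)$. Continuity is proved in [1, Section 3] for their map. Ours is convolution with a distribution supported in $[0,\infty)$.

Put $V=-AP'/s$. By (4),
$$P'=-sV/A,\qquad V'=-sAP, \tag{6}$$
and $V(0)=1$.

Recall that an *outer function* on $\mathbb H$ is a zero-free holomorphic function $G$ such that $\log|G|$ is the Poisson integral of its boundary values. It has finite nonzero boundary values almost everywhere. Its boundary modulus determines it up to a unimodular constant [12, Chapter II].

**Lemma 1.**

1. *$Z_A$ has positive real part and is outer. For real $s>0$ it is positive, and $Z_A(s)/s\to0$ as $s\to+\infty$.*
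2. *For real $s\ge1$, we have $1/Z_A(s)\le Cs$.*
3. *If $A_1=A_2$ on $(0,a)$, then $|Z_{A_1}(s)-Z_{A_2}(s)|\le Cs^2e^{-2as}$ for real $s\ge1$.*
4. *If $Z_{A_1}=Z_{A_2}$, then $A_1=A_2$.*

*Proof.* The function $P\bar V$ and its derivative are integrable. Hence (6) gives
$$P(x)\overline{V(x)}=\int_x^\infty\big(s|V|^2/A+\bar sA|P|^2\big). \tag{7}$$
By uniqueness for (6), the vector $(P,V)$ never vanishes. So (7) has positive real part. Therefore $z(x,s)=P(x,s)/V(x,s)$ is holomorphic in $s$ and has positive real part.

In particular, $\log Z_A$ has bounded imaginary part. After a conformal map it belongs to $H^2$ of the disc, so $Z_A$ is outer.

Now let $s>0$ be real. Then $P$ and $V$ are real, and by (7) they are positive. By (6) they decrease. Consequently
$$Z_A(s)\le P(x)+s\int_0^xA^{-1},\qquad 1\ge s\int_0^xAP\ge sP(x)\int_0^xA.$$
Thus $\limsup_{s\to\infty}Z_A(s)/s\le\int_0^xA^{-1}$ for every $x>0$. This proves part 1.

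For fixed $x$, Harnack's inequality gives
$$z(x,1)/s\le z(x,s)\le s\,z(x,1)\qquad(s\ge1). \tag{8}$$
Taking $x=0$ proves part 2.

Next, $(PV)'=-s(V^2/A+AP^2)\le-2sPV$. Hence $P(a)V(a)\le Z_A(s)e^{-2as}$. Together with (8), this gives
$$P(a),\ V(a)\le Cse^{-as}.$$
If $A_1=A_2$ on $(0,a)$, the Wronskian $P_1V_2-P_2V_1$ is constant on $[0,a]$. At $0$ it equals $Z_{A_1}-Z_{A_2}$. Evaluating it at $a$ proves part 3.

For part 4 we use the diagonal case of de Branges' uniqueness theorem [13; 14, Chapters 3 and 5].

> Let $\alpha,\beta>0$ belong to $L^1_{\rm loc}[0,\infty)$, with $\int(\alpha+\beta)=\infty$. For $\operatorname{Im}\zeta>0$, the system $y_1'=-\zeta\beta y_2$, $y_2'=\zeta\alpha y_1$ has, up to a factor, one nonzero solution with $\int(\alpha|y_1|^2+\beta|y_2|^2)<\infty$. The function $m(\zeta)=y_1(0)/y_2(0)$ determines $(\alpha,\beta)$ up to the changes $(\alpha,\beta)\mapsto\gamma'\cdot(\alpha\circ\gamma,\beta\circ\gamma)$. Here $\gamma$ is an increasing, locally absolutely continuous bijection of $[0,\infty)$.

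Take $(\alpha,\beta)=(A,1/A)$, so that $\alpha+\beta\ge2$. With $\zeta=is$ and $y=(iP,V)$, we obtain $m(is)=iZ_A(s)$. Since $\alpha\beta=1$ for both profiles, the change of variable has $\gamma'=1$. ∎

## 3. The clipped spectrum

**Lemma 2.** *Let $F$ have clipped spectrum $S$. Let $Q$ and $B$ be meromorphic in $\mathbb H$. Suppose that, for almost every $\xi$, both $Q(\varepsilon+i\xi)$ and $B(\varepsilon+i\xi)$ have finite limits as $\varepsilon\to0$, and that the limit $Q(i\xi)$ is nonzero. Then $QF+B$ has clipped spectrum $|Q(i\xi)|^2S(\xi)$.*

*Proof.* The map $z\mapsto\min(|z|^2,L)$ is $2\sqrt L$-Lipschitz. Also, for $\lambda,y\ge0$,
$$|\min(\lambda y,L)-\min(y,L)|\le L|\lambda-1|.$$
Given a weight $w$, put $\tilde w=w|Q(i\xi)|^2$, with value zero where there is no finite limit. Then almost everywhere
$$\big|\min(wI_\varepsilon^{QF+B},L)-\min(\tilde wI_\varepsilon^F,L)\big|\le2\sqrt{2L\varepsilon w}\,|B(\varepsilon+i\xi)|+L\left|\frac{|Q(\varepsilon+i\xi)|^2}{|Q(i\xi)|^2}-1\right|.$$
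The right side tends to zero almost everywhere. The left side is at most $L$ and vanishes outside a fixed bounded set, so its integral tends to zero. Now apply (2) to $F$ and $\tilde w$. ∎

In particular, changing a signal on a bounded time interval does not change its clipped spectrum.

**Lemma 3.** *Let $0\le S\in L^1(\mathbb R)$, and write $I_\varepsilon=I^F_\varepsilon$. Suppose that:*

*(i) $\int\phi I_\varepsilon\to\int\phi S$ as $\varepsilon\to0$, for every $\phi\in C_c(\mathbb R)$;*

*(ii) there is a sequence $\varepsilon_k\to0$ such that, for every bounded interval $J$,*
$$\lim_{L\to\infty}\sup_k\int_J(I_{\varepsilon_k}-L)_+=0.$$

*Then $F$ has clipped spectrum $S$.*

*Proof.* Let $w$ be a weight vanishing outside a compact interval $J$.

For the upper bound, fix $\delta>0$. By Lusin's theorem there is a compact set $E\subset J$ such that $|J\setminus E|<\delta$ and $w|_E$ is continuous. The function $w1_E$ is bounded and upper semicontinuous, so it is a decreasing limit of functions in $C_c$. By (i),
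$$\limsup_{\varepsilon\to0}\int\min(wI_\varepsilon,L)\le L\delta+\limsup_{\varepsilon\to0}\int_EwI_\varepsilon\le L\delta+\int wS.$$
Let $\delta\to0$.

For the lower bound, monotone convergence lets us assume $w\le n$. By (ii), the functions $I_{\varepsilon_k}$ are uniformly integrable on bounded intervals. By Lusin's theorem, $w$ agrees off a set of arbitrarily small measure with a continuous function bounded by $n$ and supported in a fixed neighbourhood of $J$. Thus (i) gives $\int wI_{\varepsilon_k}\to\int wS$. Finally,
$$\int\min(wI_{\varepsilon_k},L)\ge\int wI_{\varepsilon_k}-n\int_J(I_{\varepsilon_k}-L/n)_+.$$
Let $k\to\infty$ and then $L\to\infty$. ∎

## 4. Proof of Theorem B

We work on $\mathcal S'(\mathbb R)$ with the law of $\omega$. Let $(\theta\omega)(t)=\omega(t+1)$.

The shift $\theta$ is ergodic. Indeed, if $E$ is invariant, then $\|1_E-\mathbb E[1_E\mid\mathcal F_k]\|_2$ does not depend on $k\in\mathbb Z$. It tends to zero as $k\to+\infty$, so it is always zero. Letting $k\to-\infty$ shows that $1_E$ is almost surely constant.

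Fix a nonzero real $\rho\in C_c^\infty(0,1)$ and put $X=\rho*\omega$. This is a centred stationary process with smooth paths of polynomial growth. Its spectral density $S_X=|\hat\rho(i\xi)|^2S$ is integrable. Let $F$ be the Laplace transform of $X1_{t\ge0}$, and write $I_\varepsilon=I_\varepsilon^F$. We show that $F$ and $S_X$ almost surely satisfy the hypotheses of Lemma 3.

**Step 1: condition (i).** By Plancherel's theorem,
$$\frac1{2\pi}\int e^{ir\xi}I_\varepsilon(\xi)\,d\xi=2\varepsilon e^{-\varepsilon|r|}\int_0^\infty e^{-2\varepsilon t}X(t)X(t+|r|)\,dt. \tag{9}$$
Fix $r$. By Birkhoff's theorem, and because Cesàro convergence implies Abel convergence, (9) converges almost surely to
$$\mathbb E[X(0)X(r)]=\frac1{2\pi}\int e^{ir\xi}S_X(\xi)\,d\xi.$$
By Fubini's theorem, almost surely this convergence holds for $r=0$ and for almost every $r$.

The modulus of (9) is at most its value at $r=0$. Dominated convergence in $r$ therefore gives $\int\phi I_\varepsilon\to\int\phi S_X$ for all Schwartz functions $\phi$. The masses $\int I_\varepsilon$ stay bounded, so this extends to all $\phi\in C_c$.

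**Step 2: uniform integrability in the mean.** Let $\mathcal Y$ be the Hilbert space of square-integrable random variables with values in $L^2(0,1)$. For $Y\in\mathcal Y$, $0<\varepsilon\le1$ and $s=\varepsilon+i\xi$, set
$$T_\varepsilon Y(\xi)=\sqrt{2\varepsilon}\sum_{k\ge0}e^{-ks}\int_0^1e^{-st}(Y\circ\theta^k)(t)\,dt.$$
Plancherel's theorem and stationarity give
$$\mathbb E\int|T_\varepsilon Y|^2d\xi\le4\pi\varepsilon\sum_{k\ge0}e^{-2k\varepsilon}\|Y\|_{\mathcal Y}^2\le C\|Y\|_{\mathcal Y}^2. \tag{10}$$
For $Y=X|_{(0,1)}$ we have $|T_\varepsilon Y|^2=I_\varepsilon$.

Fix $\eta>0$. Choose a centred $Y'\in\mathcal Y$, bounded in $L^2(0,1)$ by a constant, with $\|Y-Y'\|_{\mathcal Y}<\eta$. Put
$$Y_j=\mathbb E[Y'\mid\mathcal F_j]-\mathbb E[Y'\mid\mathcal F_{j-1}].$$
By martingale convergence and triviality of the remote past, $\sum_{|j|\le n}Y_j\to Y'$ in $\mathcal Y$. Choose one such finite sum $Y''$ with $\|Y-Y''\|_{\mathcal Y}<2\eta$.

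For fixed $j$ and $\xi$, the summands of $T_\varepsilon Y_j(\xi)$ are martingale differences for the filtration $(\mathcal F_{j+k})_k$. The $k$th summand is bounded by a constant times $\sqrt\varepsilon e^{-k\varepsilon}$. The sum of the squares of these bounds is bounded uniformly in $\varepsilon\le1$. Applying Azuma's inequality to real and imaginary parts, and summing over the finitely many $j$, gives
$$\sup_{\varepsilon\le1,\ \xi}\mathbb E|T_\varepsilon Y''(\xi)|^4<\infty.$$
Moreover,
$$(I_\varepsilon-L)_+\le\frac4L|T_\varepsilon Y''|^4+2|T_\varepsilon(Y-Y'')|^2.$$
Use (10), let $L\to\infty$, and then let $\eta\to0$. For every bounded interval $J$ we obtain
$$\lim_{L\to\infty}\ \sup_{\varepsilon\le1}\ \mathbb E\int_J(I_\varepsilon-L)_+\,d\xi=0. \tag{11}$$

**Step 3: condition (ii).** By (11), choose $L_m$ such that
$$\sup_{\varepsilon\le1}\mathbb E\int_{-m}^m(I_\varepsilon-L_m)_+\le4^{-m}.$$
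The random variables
$$K_n=\sum_{m\ge1}2^m\int_{-m}^m(I_{1/n}-L_m)_+\,d\xi$$
have expectation at most $1$. By Fatou's lemma, $\liminf K_n<\infty$ almost surely. Any subsequence along which $K_n$ is bounded satisfies (ii). By Lemma 3, $F$ almost surely has clipped spectrum $S_X$.

**Step 4: removing the mollifier.** Fix such a realization. Let $f\in\mathcal S'_+$ equal $\omega$ for large $t$. Then $\rho*f-X1_{t\ge0}$ has compact support, so $\hat f=(F+B)/\hat\rho$ with $B$ entire. The zeros of $\hat\rho$ are isolated. By Lemma 2, $f$ has clipped spectrum $S_X/|\hat\rho|^2=S$. ∎

## 5. Proof of Theorem A

Write $Z_j=Z_{A_j}$. By (5) and Lemmas 1 and 2, the record $\Lambda_{A_j}f_j$ has clipped spectrum $\xi^{-2}|Z_j(i\xi)|^2S_j(\xi)$. The records differ by a compactly supported distribution. Hence
$$|Z_1(i\xi)|^2S_1(\xi)=|Z_2(i\xi)|^2S_2(\xi)\quad\text{a.e.} \tag{12}$$

In each case we prove that $Z_1=cZ_2$. Then $Z_2=Z_{cA_1}$, so $A_2=cA_1$ by Lemma 1. If the records agree everywhere, (5) also gives $\hat f_2=c\hat f_1$.

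### Part (a)

By (12), the outer functions $Z_1$ and $cZ_2$ have the same boundary modulus. Both are positive on $(0,\infty)$, so they are equal.

For standard white noise this gives a reconstruction formula. If $S_{\rm rec}$ is the clipped spectrum of the record, then
$$Z_A(s)=\exp\left(\frac1{2\pi}\int_{\mathbb R}\frac{s\,\log\big(\xi^2S_{\rm rec}(\xi)\big)}{s^2+\xi^2}\,d\xi\right),\qquad s>0.$$

### Part (b)

We need a form of the classical Fejér–Riesz–Akhiezer factorization.

**Lemma 4.** *Let $S\ge0$ have correlation time at most $\tau$. Then $S(\xi)=|G(i\xi)|^2$, where $G$ is outer and is the Laplace transform of a distribution supported in $[0,\tau]$.*

*Proof.* Write $S(\xi)=\hat R(i\xi)$. For large $n$, the function $(1+s)^{-2n}e^{-\tau s}\hat R(s)$ is a nonzero element of $H^\infty(\mathbb H)$. Let $\Theta O$ be its inner–outer factorization, and put $G=(1+s)^nO^{1/2}$.

Then $G$ is outer, $|G(s)|\le C|1+s|^n$, and $|G(i\xi)|^2=S(\xi)$. On the imaginary axis we have $\Theta G^2=e^{-i\tau\xi}|G|^2$. Therefore
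$$\Theta(i\xi)G(i\xi)=e^{-i\tau\xi}\,\overline{G(i\xi)}\quad\text{a.e.}$$
By (3), $G$ and $\Theta G$ are Laplace transforms of tempered distributions $g$ and $\tilde g$ supported in $[0,\infty)$. By dominated convergence, their boundary values are the Fourier transforms of $g$ and $\tilde g$. The last identity therefore says that $\tilde g(t)=\overline{g(\tau-t)}$. Hence $\operatorname{supp}g\subset[0,\tau]$. ∎

Apply Lemma 4 to $S_j$, obtaining $G_j=\hat g_j$. By (12), the outer functions $Z_1G_1$ and $Z_2G_2$ have the same boundary modulus. After multiplying $G_2$ by a unimodular constant, they are equal.

By parts 2 and 3 of Lemma 1, for some $n$,
$$G_1(s)-G_2(s)=G_2(s)\,\frac{Z_2(s)-Z_1(s)}{Z_1(s)}=O(s^ne^{-2as})\qquad(s\to+\infty).$$
Increasing $n$ if necessary, the function
$$(1+s)^{-n}e^{2as}\big(G_1(s)-G_2(s)\big)$$
is bounded on the positive real axis and on the imaginary axis. It is holomorphic near $\overline{\mathbb H}$ and has at most exponential growth there. By the Phragmén–Lindelöf principle in each of the two quadrants, it is bounded in $\mathbb H$.

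By (3), it follows that $g_1-g_2$ is supported in $[2a,\infty)$. It is also supported in $[0,\tau]$, and $\tau<2a$. Thus $G_1=G_2$, and so $Z_1=Z_2$.

### Part (c)

We show that the record determines the resonances, and that the resonances determine the impedance up to a factor. The second step follows the usual argument of inverse resonance theory, as in [15].

Let $A=A_\infty$ on $(\ell,\infty)$. For $s\in\mathbb C$, let $(p,v)$ be the solution of (6) with
$$(p,v)=e^{-sx}\big(A_\infty^{-1/2},A_\infty^{1/2}\big)\quad\text{for }x\ge\ell.$$
Put $N(s)=p(0,s)$ and $D(s)=v(0,s)$. These functions are entire and real on the real axis. By Grönwall's inequality they have exponential type.

For $s\in\mathbb H$, square integrability forces $(P,V)$ to be a multiple of $(p,v)$. So $Z_A=N/D$, and neither $N$ nor $D$ vanishes in $\mathbb H$.

The pair $(p(x,-s),-v(x,-s))$ also solves (6). Constancy of the Wronskian gives
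$$N(s)D(-s)+N(-s)D(s)=2.$$
Thus $N$ and $D$ have no common zero, and neither vanishes on the imaginary axis. The resonances are therefore exactly the zeros of $D$, with multiplicity, and they lie in $\operatorname{Re}s<0$.

The same identity gives $\operatorname{Re}Z_A(i\xi)=|D(i\xi)|^{-2}$. The positive harmonic function $\operatorname{Re}Z_A$ is continuous up to the imaginary axis. Its Herglotz representation has no linear term, because $Z_A(s)/s\to0$. Hence
$$Z_A(s)=\frac1\pi\int_{\mathbb R}\frac{s}{s^2+\xi^2}\,\frac{d\xi}{|D(i\xi)|^2},\qquad s>0. \tag{13}$$

Now (12) and analytic continuation give
$$Z_1(s)Z_1(-s)H_1(s)=Z_2(s)Z_2(-s)H_2(s)\qquad\text{on }\mathbb C.$$
In $\operatorname{Re}s<0$, the factor $Z_j(-s)$ has no zeros or poles. By hypothesis, $H_j$ does not vanish at any pole of $Z_j$. So the poles of the $j$th product in this half-plane are exactly the zeros of $D_j$, with multiplicity.

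Thus $D_1$ and $D_2$ have the same zeros. By Hadamard's theorem, $D_2=\kappa e^{bs}D_1$ for constants $\kappa\ne0$ and $b$. Since $|D_j(i\xi)|^2=D_j(i\xi)D_j(-i\xi)$, we obtain $|D_2(i\xi)|^2=c\,|D_1(i\xi)|^2$ with $c=\kappa^2>0$. Formula (13) gives $Z_1=cZ_2$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

Let $A$ be constant on $(\ell,\infty)$. Assume that $A|_{(0,\ell)}$ extends to a positive $C^1$ function on $[0,\ell]$. A jump at $\ell$ is allowed. We show that a noise with correlation time at most $2\ell$ can make $A$ indistinguishable from the uniform pipe.

With $(p,v)$ as above, define on $(0,\ell)$
$$y_\pm=e^{sx}\big(A^{1/2}p\pm A^{-1/2}v\big),\qquad q=\frac{A'}{2A}.$$
Then
$$y_+'=qy_-,\qquad y_-'=2sy_-+qy_+,$$
and the limit of $y=(y_+,y_-)$ at $\ell$ does not depend on $s$. With $\sigma=\max(-\operatorname{Re}s,0)$, we have
$$(|y|^2)'\ge-(4\sigma+2|q|)\,|y|^2.$$
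Integrating backwards from $\ell$ gives $|N(s)|+|D(s)|\le Ce^{2\ell\sigma}$. By the Paley–Wiener–Schwartz theorem, $N=\hat k_1$ and $D=\hat k_2$ for nonzero real distributions $k_1,k_2$ supported in $[0,2\ell]$.

Let $\omega$ be Gaussian white noise and $\chi$ a cut-off. Set
$$A_1\equiv1,\qquad A_2=A,\qquad f_j=k_j*(\chi\omega).$$
For large $t$, $f_j$ equals the Gaussian regular noise $k_j*\omega$. Its spectral density $|\hat k_j(i\xi)|^2$ has correlation time at most $2\ell$. By Theorem B, this density is almost surely the clipped spectrum of $f_j$. Since $Z_{A_1}=1$ and $Z_{A_2}=N/D$, formula (5) gives
$$\Lambda_{A_1}f_1=\Lambda_{A_2}f_2\quad\text{for every }\omega.$$

This yields the first three assertions.

- If $\tau>2a$, take $\ell=\tau/2$ and $A=1+\psi$, where $\psi\in C_c^\infty(a,\ell)$ is nonnegative and nonzero. Both profiles are admissible, and they agree on $(0,a)$.
- If $\tau=2a$, take $\ell=a$, with $A=1$ on $(0,a)$ and $A=2$ on $(a,\infty)$.
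- In both examples the spectra extend to the entire functions $H_1(s)=N(s)N(-s)$ and $H_2(s)=D(s)D(-s)$. All hypotheses of (c) hold except non-vanishing, and the profiles are not proportional.

For the last assertion, take any profiles $A_1,A_2$, any $f_1$ with a clipped spectrum, and any $T>0$. The functions $Z_{A_1}$ and $1/Z_{A_2}$ have positive real part, so they satisfy (3) by the Herglotz representation. Hence there is $\tilde f\in\mathcal S'_+$ with Laplace transform $Z_{A_1}\hat f_1/Z_{A_2}$.

Use a smooth partition of unity to form $f_2$ equal to $\tilde f$ for $t<T$ and to $f_1$ for large $t$. By Lemma 2, $f_1$ and $f_2$ have the same clipped spectrum. By causality, their records agree for $t<T$. Taking clipped spectrum $1$ and distinct admissible profiles that agree on $(0,a)$ gives a counterexample in each of (a)–(c). ∎

## 7. Proof of Theorem D

**The set $U$.** Let $(e_k)$ be a real orthonormal eigenbasis of $-\Delta_\Sigma$, with eigenvalues $\mu_k$. Fix $m$ such that $\sum(1+\mu_k)^{-m}<\infty$.

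White noise on $\Sigma\times\mathbb R$ is $W=\sum\omega_ke_k$, where the $\omega_k$ are independent white noises in time. It is the derivative of a Brownian motion in $H^{-m}(\Sigma)$, so it is almost surely an $H^{-m}$-valued tempered distribution. Below, $\langle\cdot,\cdot\rangle$ denotes the bilinear pairing on $\Sigma$.

Let $X=\rho*W$, with convolution in time and $\rho$ as in Section 4. This process is stationary and has a finite range of dependence, and $\mathbb E\|X(0)\|_{H^{-m}}^2<\infty$. Let $F$ be the Laplace transform of $X1_{t\ge0}$, and put $F_k=\langle F,e_k\rangle$.

Apply the argument of Step 1 in Section 4 to $\|X(t)\|_{H^{-m}}^2$ and to the products $\langle X(t+r),e_j\rangle\langle X(t),e_k\rangle$. It gives, almost surely,
$$\limsup_{\varepsilon\to0}\int2\varepsilon\|F(\varepsilon+i\xi)\|^2_{H^{-m}}\,d\xi<\infty, \tag{14}$$
and, for all $j,k$ and all $\phi\in C_c(\mathbb R)$,
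$$\int\phi(\xi)\,2\varepsilon\,(F_j\overline{F_k})(\varepsilon+i\xi)\,d\xi\longrightarrow\delta_{jk}\int\phi(\xi)|\hat\rho(i\xi)|^2\,d\xi. \tag{15}$$
Let $U$ be a set of full measure on which all these properties hold.

Suppose that $v:[0,1]\times\mathbb R\to H^m(\Sigma)$ is continuous and compactly supported. Then, on $U$,
$$\int2\varepsilon\,|\langle F(\varepsilon+i\xi),v(\varepsilon,\xi)\rangle|^2d\xi\longrightarrow\int|\hat\rho(i\xi)|^2\|v(0,\xi)\|_{L^2}^2\,d\xi. \tag{16}$$
For finite sums $v=\sum a_k(\xi)e_k$, this is (15). In general, $v(\varepsilon,\cdot)\to v(0,\cdot)$ uniformly in $H^m$. The finite spectral projections of $v(0,\cdot)$ also converge uniformly, because its range is compact. The bound (14) controls both errors, which proves (16).

**The record.** For a manifold $M$ with boundary $\Sigma$ and $e\in C^\infty(\Sigma)$, let $\mathcal N(s)e$ be the boundary value of the solution of
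$$(s^2-\Delta_M)h=0,\qquad\partial_\nu h=e,$$
where $\nu$ is the outward normal. If $h_0$ is smooth and $\partial_\nu h_0=e$, then
$$h=h_0-(s^2-\Delta_{\rm Neu})^{-1}(s^2-\Delta_M)h_0.$$
By the spectral theorem and elliptic regularity, $\mathcal N(s)e$ is meromorphic on $\mathbb C$ with values in $H^m(\Sigma)$. Its poles lie on the imaginary axis, and it satisfies (3).

The wave with Neumann data $f$ is defined by transposition. Thus the Laplace transform of $\langle u|_\Sigma,e\rangle$ is $\langle\hat f(s),\mathcal N(s)e\rangle$.

**Recovering $\mathcal N$.** Let $F^{(j)}$ and $\mathcal N_j$ correspond to $W_j$ and $M_j$, and put $f_j=\chi_jW_j$. Fix a real smooth function $e$. Let $\phi\in C_c(\mathbb R)$ have support disjoint from the frequencies of the poles of $\mathcal N_1$ and $\mathcal N_2$. Set
$$v_j(\varepsilon,\xi)=\phi(\xi)\,\mathcal N_j(\varepsilon+i\xi)e.$$
The functions $\hat\rho\hat f_j-F^{(j)}$ are entire. So is the Laplace transform of $\langle u_1|_\Sigma-u_2|_\Sigma,e\rangle$, since this distribution has compact support. Hence
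$$\langle F^{(1)}(\varepsilon+i\xi),v_1\rangle-\langle F^{(2)}(\varepsilon+i\xi),v_2\rangle$$
is bounded for $0<\varepsilon\le1$, and it vanishes for $\xi\notin\operatorname{supp}\phi$.

Multiply by $\sqrt{2\varepsilon}$, take $L^2(d\xi)$ norms, and use (16). Since $\phi$ is arbitrary,
$$\|\mathcal N_1(i\xi)e\|_{L^2}=\|\mathcal N_2(i\xi)e\|_{L^2}$$
outside a discrete set. The functions $\mathcal N_j(i\xi)e$ are real. So the meromorphic functions $\int_\Sigma(\mathcal N_j(s)e)^2$, $j=1,2$, agree on an interval of the imaginary axis, and therefore everywhere.

For real $s>0$, Green's formula shows that $\mathcal N_j(s)$ is a bounded, nonnegative, self-adjoint operator on $L^2(\Sigma)$. Polarization now gives $\mathcal N_1(s)^2=\mathcal N_2(s)^2$. Nonnegative square roots are unique, so $\mathcal N_1(s)=\mathcal N_2(s)$.

**Recovering the manifold.** In terms of the Neumann eigenvalues $\lambda_k$ and real orthonormal eigenfunctions $\varphi_k$ of $M$,
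$$\langle\mathcal N(s)e,e'\rangle=\sum_k\frac{\langle e,\varphi_k|_\Sigma\rangle\langle e',\varphi_k|_\Sigma\rangle}{s^2+\lambda_k}.$$
By unique continuation, the traces of a basis of any eigenspace are linearly independent. Compare poles and residues in the variable $s^2$. The two manifolds have the same eigenvalues with multiplicity, and their eigenfunction traces agree after an orthogonal change of basis in each eigenspace.

The Neumann eigenvalues and the boundary traces of an orthonormal eigenbasis determine a smooth compact connected Riemannian manifold with boundary up to isometry [16; 17, Theorem 4.1 in the arXiv version]. Hence $M_1$ and $M_2$ are isometric. ∎

## References

1. E. L. K. Blåsten, T. Helin, A. Kujanpää, L. Oksanen, J. Railo, *Recovering a (1+1)-dimensional wave equation from a single white noise boundary measurement*, arXiv:2503.18515.
2. M. M. Sondhi, B. Gopinath, *Determination of vocal-tract shape from impulse response at the lips*, J. Acoust. Soc. Am. 49 (1971).
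3. V. Romanov, A. Hasanov, *Reconstruction of the principal coefficient in the damped wave equation from Dirichlet-to-Neumann operator*, Inverse Problems 36 (2020), 025003.
4. A. Feizmohammadi, *Reconstruction of 1-D evolution equations and their initial data from one passive measurement*, arXiv:2501.10590.
5. J. F. Claerbout, *Synthesis of a layered medium from its acoustic transmission response*, Geophysics 33 (1968).
6. T. Aktosun, *Inverse scattering for vowel articulation with frequency-domain data*, arXiv:math-ph/0410003.
7. K. L. Peacock, S. Treitel, *Predictive deconvolution: theory and practice*, Geophysics 34 (1969).
8. T. Helin, M. Lassas, L. Oksanen, *Inverse problem for the wave equation with a white noise source*, Comm. Math. Phys. 332 (2014).
9. T. Helin, M. Lassas, L. Oksanen, T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018).
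10. M. Peligrad, W. B. Wu, *Central limit theorem for Fourier transforms of stationary processes*, Ann. Probab. 38 (2010), arXiv:0910.3451.
11. C. Cuny, F. Merlevède, M. Peligrad, *Law of the iterated logarithm for the periodogram*, arXiv:1210.5032.
12. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
13. L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.
14. C. Remling, *Spectral Theory of Canonical Systems*, De Gruyter, 2018.
15. E. Korotyaev, *Inverse resonance scattering on the half line*, Asymptot. Anal. 37 (2004).
16. M. I. Belishev, Y. V. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. Partial Differential Equations 17 (1992).
17. M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas, M. Taylor, *Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem*, Invent. Math. 158 (2004), arXiv:math/0211376.
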